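\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newcommand*{\pr}{\mathbb{P}}
\newcommand*{\expect}{\mathbb{E}}
\newcommand*{\calC}{\mathcal{C}}
\newcommand*{\calE}{\mathcal{E}}
\newcommand*{\calK}{\mathcal{K}}
\newcommand*{\dist}{\mathrm{dist}}
\newcommand*{\Reg}{\mathrm{Reg}}
\newcommand*{\cantor}{2^{\mathbb{N}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Self-Optimizing Policies\\ beyond Countable Classes of Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A policy is self-optimizing for a class of history-dependent environments if
its long-run average reward is optimal in each of them. Ryabko and Hutter (2008)
gave a sufficient condition for countable classes. They asked when countability
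can be lifted, and whether there are necessary and sufficient conditions.
We determine how large a class may be, as a function of the time its members
need to recover from mistakes. For instance, polynomial covering numbers
guarantee a self-optimizing policy exactly when the recovery time is
sublogarithmic. We also give necessary and sufficient conditions for all
countable classes and for a family of uncountable time-homogeneous classes, and
we show that for Borel classes the existence problem is
$\mathbf{\Sigma}^1_2$-complete.
\end{abstract}

\section{Introduction}
\emph{General environments} model reinforcement learning without any Markov or
stationarity assumption. In every step an agent picks an action and receives a
percept, which carries a reward. The law of the percept may depend on the whole
past. Markov decision processes (MDPs), partially observable MDPs (POMDPs) and
non-stationary bandits are special cases. There are no resets, so the agent has
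a single run in which both to learn and to collect rewards.

\paragraph{Self-Optimizing Policies}
The agent only knows that its environment belongs to a class~$\calC$. A policy
is \emph{self-optimizing} for~$\calC$ if, in each member of~$\calC$, its average
reward converges to the best value available to an agent who knows that member.
Two things can prevent this: an experiment may do lasting damage, and there may
be too many candidates to try.

Ryabko and Hutter~\cite{RH08} exclude the first obstacle by considering
\emph{value-stable} environments, in which an informed agent can make up for any
$k$ steps in $o(k)$ further steps. They exclude the second by assuming
that~$\calC$ is countable, and they prove that a self-optimizing policy then
exists. Countability rules out families with real parameters, and the main open
problem of their paper is to find the conditions under which it can be lifted.
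They also ask for meaningful necessary and sufficient conditions. To our
knowledge both questions have remained open, the second one even for countable
classes.

\paragraph{Results}
Our main result concerns the first question. Suppose that each environment
recovers from $n$ steps in time $O(d(n))$, and that $N(n)$ environments suffice
to approximate the class up to time~$n$. We show that all such classes have a
policy whose \emph{expected} average reward converges to the optimum if, and only
if,
\begin{equation}\label{eq:mean}
  \min\big\{\, d(n)\,N(n),\ \ c^{\,d(n)}\ln N(n) \,\big\} = o(n)
  \qquad\text{for every } c>1 .
\end{equation}
For \emph{almost-sure} convergence, which is the notion of~\cite{RH08}, the same
threshold is exact when $d(n)=o(\ln n)$. For longer recovery times we determine
the almost-sure threshold only up to a factor $\ln\ln n$. Thus bounded recovery
time allows exactly the subexponential functions~$N$, and polynomial~$N$ allows
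exactly the sublogarithmic recovery times. Under value-stability alone, no
unbounded~$N$ can replace countability.

For the second question, we characterize the countable classes that have a
self-optimizing policy, in both senses and without any assumption on recovery.
The conditions refer only to planning problems in single, known environments.
We also characterize the countable unions of compact time-homogeneous classes:
they have a self-optimizing policy if, and only if, no prior forces linear
Bayesian regret. Finally, we prove that for general Borel classes of value-stable
environments the existence problem is $\mathbf{\Sigma}^1_2$-complete. So in that
generality no criterion is logically simpler than the definition.

\paragraph{Related Work}
Hutter~\cite{Hutter02} showed that, for a countable class, horizon-dependent
Bayes-optimal policies are self-optimizing whenever any such sequence of policies
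is. This leaves existence open. Besides the theorem above, \cite{RH08} shows
that recoverability at any speed lets the agent attain the optimal \emph{upper}
limit in a countable class. Leike et al.~\cite{LLOH16} obtain sublinear expected
regret in countable classes by Thompson sampling, under a recoverability
assumption tied to a discount function with sublinear effective horizon. We adapt
their analysis in Section~\ref{sec:cmean}, where a random resampling schedule
removes the need for any bound on the recovery time.

Self-optimizing policies are known for some particular uncountable classes, such
as connected finite POMDPs~\cite{EKM05} and certain finite-order Markov
environments~\cite{FMVW10}. For discounted rewards, the sample complexity of a
class of $N$ general environments is essentially linear in~$N$~\cite{LHS13}.
The two terms of~\eqref{eq:mean} are the counterparts of this bound and of the
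bound for bandits with expert advice~\cite{ACFS02}, which is logarithmic in the
number of experts. Competing with a set of experts in a reactive environment is
studied in~\cite{FM06}.

In verification, Raskin and Sankur~\cite{RS14} solve almost-sure reachability
for two finite MDPs by restricting both to a common safe part and solving each
one there; see~\cite{VJJ23} for any finite number of MDPs. The arenas of
Section~\ref{sec:countable} carry this device over to general environments.

\section{Definitions}
We fix finite sets $A$ of \emph{actions} and $X$ of \emph{percepts}. Each percept
has a \emph{reward} in~$[0,1]$. Positive results hold for all such alphabets,
and counterexamples use small fixed ones. A \emph{history} of length $|h|=n$ is a
word $h=a_1x_1\ldots a_nx_n$ in $(AX)^n$, and a \emph{play} is an element of
$(AX)^\omega$.

\textit{Environments}~
An \emph{environment} is a map~$\nu$ from histories to $[0,1]$ that gives the
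empty history the value~$1$ and satisfies $\sum_x\nu(hax)=\nu(h)$ for all $h$
and~$a$. Thus $\nu(h)$ is the probability of the percepts of~$h$ when its actions
are played. We call $h$ \emph{possible} in~$\nu$ if $\nu(h)>0$. In this case the
\emph{residual} environment is $\nu_h(g)=\nu(hg)/\nu(h)$. Otherwise, by
convention, $\nu_h$ emits uniformly random percepts. With pointwise convergence,
the set~$\calE$ of environments is compact and metrizable. It is closed under
mixtures.

\textit{Policies}~
A \emph{policy} maps histories to distributions on~$A$, and it is \emph{pure} if
these are point masses. By Kuhn's theorem, any randomized procedure for choosing
actions is equivalent to a policy, and any policy is a mixture of pure ones.
We write $\pr^\pi_\nu$ for the law of the play under~$\pi$ and~$\nu$, and
$\pr^\pi_{\nu,h}$ for the law of the play that begins with~$h$ and continues
under~$\pi$ and~$\nu_h$. We let $H_n$ be the history after $n$ steps, $r_t$ the
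$t$-th reward, and $\bar r_n=\frac1n\sum_{t\le n}r_t$.

Let $U_L(\nu)=\max_\pi\expect^\pi_\nu[\bar r_L]$. Let $\dist_n(\nu,\mu)$ be the
maximum over~$\pi$ of the total variation distance between the laws of~$H_n$
under $\pr^\pi_\nu$ and~$\pr^\pi_\mu$. Both maxima are attained by pure policies,
and $|U_L(\nu)-U_L(\mu)|\le\dist_L(\nu,\mu)$.

\textit{Values}~
Following~\cite{RH08}, an environment~$\nu$ is \emph{explorable}, with
\emph{value}~$v_\nu$, if $\limsup_n\bar r_n\le v_\nu$ almost surely under every
policy, and $\bar r_n\to v_\nu$ almost surely under some policy. Fatou's lemma
then gives
\begin{equation}\label{eq:fatou}
  \limsup_n\expect^\pi_\nu[\bar r_n]\le v_\nu\qquad\text{for every }\pi .
\end{equation}
We call $\nu$ \emph{recoverable} if, after each possible history, some policy
still achieves $\bar r_n\to v_\nu$ almost surely. (In~\cite{RH08} this word
refers to the upper limit.)

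A \emph{reference sequence} for~$\nu$ is a sequence $(\rho_t)$ in $[0,1]$ with
Ces\`aro limit~$v_\nu$. The environment is \emph{value-stable}~\cite{RH08} if
there are a reference sequence, functions $d_\nu(k,\epsilon)=o(k)$, and functions
$\varphi(L,\epsilon)$ summable in~$L$, with the following property. After each
possible history of length~$k$, some policy ensures, for all $L$ and~$\epsilon$,
that $\sum_{t=k+1}^{k+L}(\rho_t-r_t)$ exceeds $d_\nu(k,\epsilon)+\epsilon L$ with
probability at most $\varphi(L,\epsilon)$.

\textit{Martingales}~
Ville's inequality says that a nonnegative supermartingale starting at~$1$ ever
exceeds~$z$ with probability at most~$1/z$. Two laws $P,Q$ on plays are mutually
singular if, and only if, $Q(H_n)/P(H_n)\to0$ holds $P$-almost
surely~\cite[Section~4.3]{Durrett19}. We also use the following standard bound.

\begin{lemma}\label{lem:ville}
Let $(Y_b)$ be an adapted sequence with values in $[0,1]$, let $\hat Y_b$ be the
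conditional mean of~$Y_b$ given the past, and let $I_b\in\{0,1\}$ be determined
by the past. For $\epsilon,\theta>0$, the probability that
$\sum_{b\le T}I_b(\hat Y_b-Y_b-\epsilon)>\theta$ for some~$T$ is at most
$e^{-8\epsilon\theta}$.
\end{lemma}
\begin{proof}
By Hoeffding's lemma,
$\exp\big(8\epsilon\sum_{b\le T}I_b(\hat Y_b-Y_b-\epsilon)\big)$ is a
supermartingale. Apply Ville's inequality.
\end{proof}

\section{Classes of Environments}
A \emph{class} is a nonempty set of explorable environments.

\begin{definition}
A policy~$\pi$ is \emph{almost surely self-optimizing} for a class~$\calC$ if
$\pr^\pi_\nu[\bar r_n\to v_\nu]=1$ for all $\nu\in\calC$. It is
\emph{self-optimizing in mean} if $\expect^\pi_\nu[\bar r_n]\to v_\nu$ for all
$\nu\in\calC$.
\end{definition}

\textit{Policy Complexity}~
The first notion implies the second. The converse fails, and randomization may
be needed, even for two environments without traps.

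\begin{lemma}\label{lem:two}
There is a class of two recoverable environments for which some policy is
self-optimizing in mean, no pure policy is, and no policy is almost surely
self-optimizing.
\end{lemma}
\begin{proof}
The percepts are the rewards $0,\frac12,1$. In~$\mu$, action~$a$ pays~$\frac12$
and action~$b$ pays~$0$. Say that a \emph{test} occurs at step~$2^j$, $j\ge1$, if
$b$ is played at all steps in $(2^{j-1},2^j]$. The environment~$\nu$ behaves
like~$\mu$, except that at each test, with probability~$\frac12$, it starts
paying~$1$ forever. Both are recoverable, with $v_\mu=\frac12$ and $v_\nu=1$. The
first claim follows from Corollary~\ref{cor:recoverable} below.

In~$\mu$, the average reward at a test is at most~$\frac14$. So if $\pi$ is
almost surely optimal in~$\mu$, the number~$M$ of tests is almost surely finite
there. With probability $\expect^\pi_\mu[2^{-M}]>0$, the policy then never
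receives reward~$1$ in~$\nu$, so it is not optimal in mean for~$\nu$. Since $\mu$
is deterministic, a pure policy that is optimal in mean for~$\mu$ is almost
surely optimal for~$\mu$. This proves the other two claims.
\end{proof}

\textit{Recovery Time and Growth}~
Throughout, $d$ and $N$ are nondecreasing integer functions such that $d\ge1$,
$d(n)=o(n)$, $N\ge2$ and $N(n)\to\infty$.

\begin{definition}
An explorable environment~$\nu$ \emph{recovers in time~$d$} if it has a reference
sequence $(\rho_t)$ such that, for each $\epsilon>0$, there is~$c$ with
\[
  L\cdot U_L(\nu_h)\ \ge\ \sum_{t=|h|+1}^{|h|+L}\rho_t\ -\ \epsilon L
  \qquad\text{for all possible $h$ and all $L\ge c\,d(|h|)$.}
\]
A class~$\calC$ has \emph{growth~$N$} if there are sets $F_n\subseteq\calE$ with
$|F_n|\le N(n)$ such that each $\nu\in\calC$ satisfies $\dist_n(\nu,F_n)\le1/n$
for all large~$n$. A \emph{$(d,N)$-class} is a class of growth~$N$ whose members
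recover in time~$d$.
\end{definition}

Neither the constants~$c$ nor the meaning of ``large'' need be uniform in~$\nu$.
A value-stable environment recovers in time~$d$ as soon as
$d_\nu(k,\epsilon)=O(d(k))$ for each $\epsilon=1/j$, as one sees by taking
expectations; such a~$d$ always exists. A countable class has growth~$N$ for
every~$N$. If the one-step probabilities of a family are uniformly Lipschitz in a
parameter from a bounded subset of~$\mathbb{R}^p$, then by coupling $\dist_n$ is
$O(n)$ times the distance between parameters, so the growth is $O(n^{2p})$.
Likewise, POMDPs with a given number of states have polynomial growth.

\smallskip
\textit{Results}~
For countable classes we obtain exact criteria.

\smallskip
(A) An almost surely self-optimizing policy exists if, and only if, inside some
common safe set of histories, each environment can be played optimally while
ruling out all environments of larger value (Theorem~\ref{thm:cas}).

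\smallskip
(B) A policy that is self-optimizing in mean exists if, and only if, inside some
common safe set of histories, each environment can be played optimally in mean
(Theorem~\ref{thm:cmean}).

\smallskip
Countability can be replaced by a bound on the growth, as follows.

\smallskip
(C) Every $(d,N)$-class has a policy that is self-optimizing in mean if, and only
if, \eqref{eq:mean} holds. Every $(d,N)$-class has an almost surely
self-optimizing policy if
\begin{equation}\label{eq:as}
  \min\big\{\, d(n)\,N(n)\ln\ln n,\ \ c^{\,d(n)}\ln\big(N(n)\ln n\big)\,\big\}=o(n)
  \quad\text{for every } c>1 .
\end{equation}
Pure policies suffice in both cases (Theorems~\ref{thm:lower}
and~\ref{thm:upper}).

\smallskip
A particular class may of course be easier than its growth suggests. The last two
results concern criteria for individual uncountable classes.

\smallskip
(D) For countable unions of homogeneous classes, both notions are equivalent to a
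condition on finite-horizon Bayesian regret (Theorem~\ref{thm:homogeneous}).

\smallskip
(E) For Borel classes of deterministic value-stable environments, the existence
of a self-optimizing policy is $\mathbf{\Sigma}^1_2$-complete
(Theorem~\ref{thm:hard}).

\paragraph{Overview}
We begin with countable classes (Section~\ref{sec:countable}), and then prove the
trade-off between growth and recovery time (Section~\ref{sec:tradeoff}).
Homogeneous classes are treated in Section~\ref{sec:homogeneous} and Borel classes
in Section~\ref{sec:hard}. These sections can be read in any order.

\section{Countable Classes}\label{sec:countable}
An \emph{arena} is a set~$S$ of histories that contains the empty history and in
which each $h\in S$ has an \emph{allowed} action, that is, an action~$a$ with
$hax\in S$ for all $x\in X$. A policy \emph{stays in~$S$} if it uses only allowed
actions at the histories of~$S$. For a policy~$\pi$, let $S_\pi$ be the set of
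histories along which $\pi$ gives positive probability to every action. This is
an arena, and $\pi$ stays in it. If $h\in S_\pi$ is possible in~$\nu$, then $h$
has positive probability under~$\pr^\pi_\nu$, and conditioning on it
gives~$\pr^\pi_{\nu,h}$.

In this section $\calC$ is countable, and we fix weights $w(\nu)>0$,
$\nu\in\calC$, with sum~$1$.

\subsection{The Almost-Sure Case}
Let $h$ be possible in $\mu\in\calC$. A policy~$\sigma$ \emph{certifies~$\mu$
from~$h$} if, $\pr^\sigma_{\mu,h}$-almost surely,
\[
  \bar r_n\to v_\mu,\qquad\text{and}\qquad
  \frac{\nu(H_n)}{\mu(H_n)}\to0\quad
  \text{for all $\nu\in\calC$ with $v_\nu>v_\mu$.}
\]
This is an almost-sure objective in the single environment~$\mu$. Nothing is
required of the rewards of~$\sigma$ elsewhere. When $h$ is also possible
in~$\nu$, the second condition says that $\pr^\sigma_{\mu,h}$ and
$\pr^\sigma_{\nu,h}$ are mutually singular. The proof below tests a hypothesis by
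its likelihood ratio to a mixture, as is done in~\cite{RH08}.

\begin{theorem}\label{thm:cas}
A countable class~$\calC$ has an almost surely self-optimizing policy if, and only
if, there is an arena~$S$ such that, for all $h\in S$ and all $\mu\in\calC$ in
which $h$ is possible, some policy that stays in~$S$ certifies~$\mu$ from~$h$. In
this case a pure policy suffices.
\end{theorem}
\begin{proof}
\textbf{(Soundness)}
List the members of~$\calC$ so that each appears infinitely often. The policy
plays in rounds, and each round takes the next member~$\mu$ of the list as its
hypothesis. Let $h\in S$ be the history at the start of the round. If $h$ is
impossible in~$\mu$, the round consists of one allowed action. Otherwise we follow
a policy~$\sigma$ that stays in~$S$ and certifies~$\mu$ from~$h$. The round ends
when the word~$g$ played during it satisfies
\[
  \textstyle\sum_{\nu\in\calC} w(\nu)\,\nu_h(g)>2\,\mu_h(g).
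\]

Let $\nu$ be the true environment. During a round with hypothesis~$\nu$, the
left-hand side divided by $\nu_h(g)$ is a nonnegative supermartingale starting
at~$1$. Given the past, such a round therefore lasts forever with probability at
least~$\frac12$. Hence, almost surely, some round lasts forever.

Consider a round with hypothesis~$\mu$ and policy~$\sigma$, starting at a
history~$h$ possible in both $\mu$ and~$\nu$. Let $E$ be the set of plays on which
it does not end. If the cylinder of~$hg$ meets~$E$, then
$w(\nu)\nu_h(g)\le2\mu_h(g)$. Therefore
\[
  \pr^\sigma_{\nu,h}[E\cap B]\le\frac{2}{w(\nu)}\,\pr^\sigma_{\mu,h}[B]
\]
for all cylinders~$B$, and so for all Borel sets~$B$. If $v_\nu>v_\mu$, the two
laws are singular, and this forces $\pr^\sigma_{\nu,h}[E]=0$. If
$v_\nu\le v_\mu$, it shows that $\bar r_n\to v_\mu\ge v_\nu$ holds
$\pr^\sigma_{\nu,h}$-almost surely on~$E$. There are countably many pairs of a
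round number and a history. So $\liminf\bar r_n\ge v_\nu$ almost surely, and
$\bar r_n\to v_\nu$ by explorability.

Write this policy as a mixture of pure ones. By Fubini's theorem and countability
of~$\calC$, almost all of them are almost surely self-optimizing.

\textbf{(Completeness)}
Let $\pi$ be almost surely self-optimizing, and let $h\in S_\pi$ be possible
in~$\mu$. Then $\bar r_n\to v_\mu$ almost surely under~$\pr^\pi_{\mu,h}$. Let
$v_\nu>v_\mu$. If $h$ is impossible in~$\nu$, then $\nu(H_n)=0$ for $n\ge|h|$.
Otherwise $\bar r_n\to v_\nu$ almost surely under~$\pr^\pi_{\nu,h}$, so the two
laws are singular. Thus $\pi$ certifies~$\mu$ from~$h$, and we can take $S=S_\pi$.
\end{proof}

\subsection{The Mean Case}\label{sec:cmean}
For convergence in mean, no separation condition is needed. Each experiment may
spoil the average for a very long time. But if experiments are rare and their
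dates are random, any fixed time is unlikely to be affected.

\begin{theorem}\label{thm:cmean}
A countable class~$\calC$ has a policy that is self-optimizing in mean if, and only
if, there is an arena~$S$ such that, for all $h\in S$ and all $\mu\in\calC$ in
which $h$ is possible, some policy $\sigma(\mu,h)$ that stays in~$S$ satisfies
$\expect^{\sigma(\mu,h)}_{\mu,h}[\bar r_n]\to v_\mu$.
\end{theorem}
\begin{proof}
\textbf{(Soundness)}
Let $\calC_k$ consist of the first $k$ members of~$\calC$, and put
$\xi=\sum_\mu w(\mu)\mu$ and $V=\sum_\mu w(\mu)v_\mu$. There are finitely many
histories of each length. So we can choose $0=t_0<t_1<\cdots$ such that, for
$k\ge1$,
\begin{equation}\label{eq:settle}
  \expect^{\sigma(\mu,h)}_{\mu,h}[\bar r_n]\ge v_\mu-1/k
\end{equation}
whenever $\mu\in\calC_k$, the history $h\in S$ has length~$t_k$ and is possible
in~$\mu$, and $n\ge t_{k+1}$.

The policy first draws a \emph{schedule}: $k_0=0$ and, for $j\ge1$, $k_j$ is
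uniform in $\{j^2+1,\ldots,(j+1)^2\}$. At time $s_j=t_{k_j}$, with history~$h$, it
draws~$\mu$ with the posterior probability $w_j(\mu)=w(\mu)\mu(h)/\xi(h)$. It then
follows $\sigma(\mu,h)$ until time~$s_{j+1}$.

Let the true environment be drawn from~$w$, and fix the schedule. For each~$\mu$,
the sequence $(w_j(\mu))_j$ is a bounded martingale with mean~$w(\mu)$. Hence
$\expect|w_{j+1}(\mu)-w_j(\mu)|\to0$. Given the history~$h$ at time~$s_j$, let $P$
and $Q$ be the laws of $H_{s_{j+1}}$ when $\sigma(\mu,h)$ is played from~$h$
in~$\mu$ and in~$\xi$, respectively. Let $D_j(\mu)$ be their total variation
distance, or~$0$ if $w_j(\mu)=0$. If the policy draws~$\mu$, then $H_{s_{j+1}}$ has
law~$Q$, and $w_{j+1}(\mu)=w_j(\mu)P(H_{s_{j+1}})/Q(H_{s_{j+1}})$. Therefore
\[
  \expect\big[\,|w_{j+1}(\mu)-w_j(\mu)|\ \big|\ h\,\big]\ \ge\ 2\,w_j(\mu)^2D_j(\mu).
\]
It follows that $\expect[w_j(\mu)D_j(\mu)]\to0$. This expectation is at
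most~$w(\mu)$, so $e_j=\sum_\mu\expect[w_j(\mu)D_j(\mu)]$ also tends to~$0$.

Call a time~$n$ \emph{settled} if $t_{k_j+1}\le n\le s_{j+1}$ for some $j\ge1$. For
such~$n$, \eqref{eq:settle} gives
\[
  \expect[\bar r_n]\ \ge\
  \expect\Big[\sum_\mu w_j(\mu)\Big(\expect^{\sigma(\mu,h)}_{\mu,h}[\bar r_n]-D_j(\mu)\Big)\Big]
  \ \ge\ \sum_{\mu\in\calC_{k_j}}w(\mu)v_\mu-\frac1{k_j}-e_j .
\]
The right-hand side tends to~$V$. So, for every schedule,
\[
  \liminf_n\big(\expect[\bar r_n\mid\text{schedule}]
  +\mathbf{1}[\text{$n$ is not settled}]\big)\ge V .
\]
A large time $n\in[t_k,t_{k+1})$ is settled unless $k$ is one of the~$k_j$, and
the probability of this tends to~$0$. Averaging over schedules, Fatou's lemma
yields $\liminf_n\sum_\mu w(\mu)\expect^\pi_\mu[\bar r_n]\ge V$ for our
policy~$\pi$. Applying~\eqref{eq:fatou} to all terms but one, we get
$\expect^\pi_\mu[\bar r_n]\to v_\mu$ for each~$\mu$.

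\textbf{(Completeness)}
Let $\pi$ be self-optimizing in mean. In~$\mu$, the positive part of
$\bar r_n-v_\mu$ tends to~$0$ almost surely, so
$\expect^\pi_\mu|\bar r_n-v_\mu|\to0$. This is preserved by conditioning on a
history of positive probability. Take $S=S_\pi$ and $\sigma(\mu,h)=\pi$.
\end{proof}

Taking for~$S$ the set of all histories in the two theorems gives the following.

\begin{corollary}\label{cor:recoverable}
Every countable class of recoverable environments has a policy that is
self-optimizing in mean. If its members all have the same value, it has an almost
surely self-optimizing policy.
\end{corollary}

\section{Growth and Recovery Time}\label{sec:tradeoff}
We now prove~(C). An experiment at time~$n$ takes about $d(n)$ steps. The agent
can try the candidates one by one, which costs $d(n)N(n)$ steps. It can also play
random words of length about~$d(n)$. Any given experiment is then performed with
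probability exponentially small in~$d(n)$, but about $\ln N(n)$ surprises are
enough. We show that one of these two methods succeeds whenever success can be
guaranteed at all.

\subsection{Lower Bound}
\begin{theorem}\label{thm:lower}
If~\eqref{eq:mean} fails, there is a $(d,N)$-class of deterministic value-stable
environments for which no policy is self-optimizing in mean.
\end{theorem}
\begin{proof}
Let $A=\{0,1\}$, and let the percepts be the rewards $0,\frac12,1$. By assumption
there are an integer $\gamma\ge1$, a number $\alpha\in(0,1]$, and infinitely
many~$n$ such that
\[
  d(n)N(n)\ge\alpha n\qquad\text{and}\qquad 2^{\gamma d(n)}\ln N(n)\ge\alpha n .
\]
Call such an~$n$ \emph{hard}.

\textbf{The gadget.}
For a large hard~$n$, put
\[
  D=\gamma d(n),\quad J=\lfloor\log_2(N(n)/2)\rfloor,\quad
  p=\min\{J,D\},\quad q=\lfloor J/p\rfloor .
\]
The gadget starts after step~$n$. It depends on a \emph{key}, which is a list of
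$q$ passwords of $p$ bits. There are $2^{qp}\le N(n)/2$ keys. Time is cut into
\emph{slots} of $2D$ steps, and each password in turn governs $2^{p-1}$ slots. The
first $D$ steps of a slot pay~$0$. The last $D$ steps pay~$1$ if the first $p$
actions of the slot spell its password, and pay~$0$ otherwise.

We have $q2^pD\ge\alpha n/4$. Indeed, if $p=J$, then $2^pD\ge N(n)d(n)/4$. If
$p=D$, then $qD\ge J/2\ge\frac14\ln N(n)$. So at least $\alpha n/(8D)$ slots are
available, and we stop the gadget after $\lceil\alpha n/(8D)\rceil$ of them. Since
$D=o(n)$, its length~$W$ satisfies $\alpha n/4\le W\le n$.

Suppose that the key is uniformly random. Until a password is guessed, its slots
reveal only that the guesses were wrong. So under any policy, the $i$-th slot of a
password is won with probability at most $i/2^p\le\frac12$. Hence, for each policy,
there is a key for which the expected total reward in the gadget is at most~$W/4$.

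\textbf{The class.}
Choose large hard times $n_1<n_2<\cdots$ with $n_{j+1}\ge2n_j$ and
$N(n_{j+1})\ge2N(n_j)$. We build a tree of partially defined environments, all of
which pay~$\frac12$ outside their gadgets. The leaves are kept in a queue, which
initially holds only the root. At stage~$j$, the leaf at the head of the queue
receives one child for each key of the gadget at time~$n_j$, and these children go
to the end of the queue. The other leaves have no gadget at time~$n_j$. Every leaf
is eventually split. Let $\calC$ be the set of environments given by the infinite
branches.

After stage~$j$ there are at most $\sum_{i\le j}N(n_i)/2\le N(n_j)$ leaves, and they
determine the environments up to time~$n_{j+1}$. So $\calC$ has growth~$N$.

In each $\nu\in\calC$, no policy collects more than $t/2$ in the first $t$ steps.
The policy that always spells the right password collects at least
$t/2-\gamma d(t)$. So $v_\nu=\frac12$, and the rewards of this policy form a
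reference sequence. After a history of length~$k$, the same policy misses at most
the current slot, and so loses at most $\gamma d(k)$ in total. Thus $\nu$ is
value-stable and recovers in time~$d$.

Given a policy~$\pi$, follow the branch that chooses, at each split, a key with
expected reward at most~$W/4$. For the resulting~$\nu$ and each of its infinitely
many gadgets,
\[
  \expect^\pi_\nu[\bar r_{n+W}]\ \le\ \frac{n/2+W/4}{n+W}\ \le\ \frac12-\frac{\alpha}{32}.
  \qedhere
\]
\end{proof}

\subsection{Finite Sets of Environments}
We cut time into \emph{blocks} of $L$ steps. Let $h_b$ be the history at the start
of block~$b$, and $Y_b$ the average reward in that block. The next lemma compares
$Y_b$ with the best that an informed agent could do from~$h_b$. It needs no
assumption on the environments. The first case of the proof uses optimism with
elimination, as in~\cite{SH12,LHS13}. The second uses the standard Hellinger bound
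for Bayesian mixtures; see \textit{e.g.}~\cite{FKQR21}.

\begin{lemma}\label{lem:finite}
Let $F$ be a set of at most $M$ environments, let $\epsilon\in(0,1)$ and
$\delta\in(0,\frac13)$, and let
\begin{equation}\label{eq:T}
  T\ \ge\ 3\epsilon^{-3}\min\big\{M\ln(1/\delta),\ |A|^L\ln(M/\delta)\big\}.
\end{equation}
There is a pure policy such that, in each $\xi\in F$, with probability at least
$1-2\delta$,
\begin{equation}\label{eq:good}
  \sum_{b\le T'}\big(U_L(\xi_{h_b})-Y_b\big)\le5\epsilon T\qquad\text{for all }T'\le T .
\end{equation}
\end{lemma}
\begin{proof}
We distinguish cases according to which term attains the minimum.

\textbf{First term.}
Let $\theta=\ln(1/\delta)/(8\epsilon)$. Each $\mu\in F$ has a counter,
initially~$0$, and is \emph{active} while its counter is at most~$\theta$. In
block~$b$, choose an active~$\mu$ that maximizes $U_L(\mu_{h_b})$, and play a pure
policy attaining this value. Then add $U_L(\mu_{h_b})-Y_b-\epsilon$ to the counter
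of~$\mu$. If no environment is active, play a fixed action.

Let $\xi$ be the true environment. In the blocks where $\xi$ is chosen,
$\hat Y_b=U_L(\xi_{h_b})$. By Lemma~\ref{lem:ville}, $\xi$ always stays active with
probability at least $1-\delta$. In that case the chosen~$\mu$ satisfies
$U_L(\mu_{h_b})\ge U_L(\xi_{h_b})$ in every block. No counter ever exceeds
$\theta+1$. So the sum in~\eqref{eq:good} is at most
$M(\theta+1)+\epsilon T\le2\epsilon T$.

\textbf{Second term.}
Let $\zeta$ be the uniform mixture of~$F$. We first give a randomized policy. In a
block that starts at~$h$, with probability~$\epsilon$ it plays $L$ uniformly random
actions. Otherwise it plays a pure policy attaining $U_L(\zeta_h)$. In an
environment~$\mu$, the block then equals $g\in(AX)^L$ with probability
$\beta_h(g)\mu_h(g)$, where $\beta_h(g)\ge\epsilon|A|^{-L}$ does not depend
on~$\mu$.

Let $\xi$ be the true environment. For $h=h_b$, put
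\[
  \Delta_b=\dist_L(\xi_h,\zeta_h),\qquad
  e_b=\sum_{g}\beta_h(g)\Big(\sqrt{\xi_h(g)}-\sqrt{\zeta_h(g)}\Big)^2 .
\]
Then $\hat Y_b\ge U_L(\xi_h)-2\Delta_b-\epsilon$. The squared total variation
distance between two distributions $P,Q$ is at most $\sum(\sqrt P-\sqrt Q)^2$. Keep
in the sum~$e_b$ only the words that agree with a pure policy
attaining~$\Delta_b$. This gives $e_b\ge\epsilon|A|^{-L}\Delta_b^2$.

Given $h$, the mean of $\sqrt{\zeta_h(g)/\xi_h(g)}$ over the next block~$g$ is
$1-e_b/2\le\exp(-e_b/2)$. Multiplying over the blocks, we see that
\[
  \sqrt{\zeta(H_{TL})/\xi(H_{TL})}\ \exp\Big(\tfrac12\sum_{b\le T}e_b\Big)
\]
has mean at most~$1$. With probability at least $1-\delta/M$ it is at most
$M/\delta$. Since $\zeta\ge\xi/M$, we then have $\sum_be_b\le3\ln(M/\delta)$, and
by the Cauchy--Schwarz inequality,
\[
  \sum_{b\le T}\Delta_b\ \le\ \sqrt{3T\epsilon^{-1}|A|^L\ln(M/\delta)}\ \le\ \epsilon T .
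\]
Apply Lemma~\ref{lem:ville} with $\theta=\ln(M/\delta)/(8\epsilon)\le\epsilon T$.
With probability at least $1-\delta/M$, we get
$\sum_{b\le T'}(\hat Y_b-Y_b)\le2\epsilon T$ for all $T'\le T$. Together these
bounds give~\eqref{eq:good}, except with probability $2\delta/M$.

The failure probabilities of all $\xi\in F$ thus add up to at most~$2\delta$. Our
policy is a mixture of pure policies, so the same holds for one of them.
\end{proof}

\subsection{Upper Bound}
\begin{theorem}\label{thm:upper}
Let $\calC$ be a $(d,N)$-class. If~\eqref{eq:mean} holds, some pure policy is
self-optimizing in mean for~$\calC$. If~\eqref{eq:as} holds, some pure policy is
almost surely self-optimizing for~$\calC$.
\end{theorem}
\begin{proof}
\textbf{The policy.}
\emph{Phase}~$m$ consists of the steps $2^m+1,\ldots,n$, where $n=2^{m+1}$. For an
integer $c\ge4$, put
\[
  \epsilon=1/c,\qquad L=c\,d(n),\qquad T=\lfloor2^m/L\rfloor,\qquad M=N(n).
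\]
Put $\delta=1/c$ for the first claim and $\delta=1/m^2$ for the second. We have
$L|A|^L\le((2|A|)^c)^{d(n)}$ and $\ln m=O(\ln\ln n)$. So, for fixed~$c$, the
respective hypothesis shows that $L$ times the right-hand side of~\eqref{eq:T} is
$o(n)$. Hence \eqref{eq:T} holds for all large~$m$. We can therefore let $c=c_m$
tend to infinity so slowly that, for all large~$m$, \eqref{eq:T} still holds and
$c_m\le m$. Note that then $L\le2^m/T\le\epsilon2^m$.

At the start of such a phase, with history~$h$, our policy~$\pi$ applies
Lemma~\ref{lem:finite} to the set $\{\xi_h\mid\xi\in F_n\}$. It plays a fixed action
in the fewer than $L$ steps left over, and also before the first such phase.

\textbf{One phase.}
Fix $\nu\in\calC$ and a large~$m$, and choose $\xi\in F_n$ with
$\dist_n(\nu,\xi)\le1/n$. Let $h_b$ now denote the whole history at the start of
the $b$-th block of the phase. The event~\eqref{eq:good} depends only on~$H_n$, and
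has probability at least $1-2\delta$ under~$\pr^\pi_\xi$. Its probability
under~$\pr^\pi_\nu$ is therefore at least $1-2\delta-1/n$.

We claim that, for each~$b$,
\begin{equation}\label{eq:residual}
  \expect^\pi_\nu\big[\dist_L(\nu_{h_b},\xi_{h_b})\big]\le2/n .
\end{equation}
Consider the policy that follows~$\pi$ up to block~$b$ and then plays a policy
attaining $\dist_L(\nu_{h_b},\xi_{h_b})$. Let $P$ and $Q$ be the laws of the history
at the end of that block in~$\nu$ and in~$\xi$. Let $Q'$ be its law when $h_b$ is
generated by~$\nu$ and the block by~$\xi_{h_b}$. The left-hand side
of~\eqref{eq:residual} is the total variation distance between $P$ and~$Q'$. Both
are within $1/n$ of~$Q$, which proves the claim.

By Markov's inequality, $\sum_{b\le T}\dist_L(\nu_{h_b},\xi_{h_b})\le\epsilon T$
except with probability $2/(\epsilon n)\le2m/n$. So, outside an event of probability
at most $p_m=2\delta+(2m+1)/n$,
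\[
  \sum_{b\le T'}\big(U_L(\nu_{h_b})-Y_b\big)\le6\epsilon T\qquad\text{for all }T'\le T .
\]
Let $(\rho_t)$ witness that $\nu$ recovers in time~$d$. We have
$L\ge c_m\,d(|h_b|)$ and $c_m\to\infty$. Hence there are numbers $\eta_m\to0$ such
that $U_L(\nu_{h_b})+\eta_m$ is at least the average of $\rho_t$ over block~$b$. Put
\[
  \Lambda_m=\max_{2^m\le u\le 2^{m+1}}\ \sum_{t=2^m+1}^{u}(\rho_t-r_t)\ \in[0,2^m].
\]
An incomplete block contributes at most~$L$. So, outside the same event,
\[
  \Lambda_m\le(6\epsilon+\eta_m)2^m+L\le(7/c_m+\eta_m)2^m .
\]

\textbf{All phases.}
For a time~$u$ in phase~$m$ we have
\[
  \frac1u\sum_{t\le u}(\rho_t-r_t)\ \le\ 2^{-m}\Big(1+\sum_{i\le m}\Lambda_i\Big).
\]
For the first claim, $p_m\to0$, so $\expect^\pi_\nu[\Lambda_m]=o(2^m)$ and
$\liminf_u\expect^\pi_\nu[\bar r_u]\ge v_\nu$. For the second, $\sum_mp_m<\infty$. By
the Borel--Cantelli lemma, almost surely $\Lambda_m=o(2^m)$ and
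$\liminf_u\bar r_u\ge v_\nu$. Explorability gives the matching upper bounds.
\end{proof}

We summarize the main regimes.

\begin{corollary}
\begin{enumerate}
\item Let $d(n)=o(\ln n)$. Every $(d,N)$-class has an almost surely self-optimizing
policy if, and only if, \eqref{eq:mean} holds. For bounded~$d$ this means
$\ln N(n)=o(n)$.
\item Let $N$ be a nonconstant polynomial. Every $(d,N)$-class has an almost surely
self-optimizing policy if, and only if, $d(n)=o(\ln n)$.
\item Let $d(n)\ge\ln n$. Every $(d,N)$-class has a policy that is self-optimizing in
mean if, and only if, $N(n)=o(n/d(n))$.
\item For every~$N$, some class of deterministic value-stable environments has
growth~$N$ and no policy that is self-optimizing in mean.
\end{enumerate}
\end{corollary}
\begin{proof}
For item~1 we check that~\eqref{eq:mean} implies~\eqref{eq:as}. We have
$c^{d(n)}=n^{o(1)}$. Along the times with $N(n)\le n$, the second term
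of~\eqref{eq:as} is therefore $n^{o(1)}$. Along the other times, \eqref{eq:mean} gives
$c^{d(n)}\ln N(n)=o(n)$, so that term is again~$o(n)$. In item~2, $d(n)N(n)=\Omega(n)$
and $\ln N(n)=\Theta(\ln n)$, so \eqref{eq:mean} is equivalent to $d(n)=o(\ln n)$. In
item~3, the second term of~\eqref{eq:mean} is $\Omega(n)$ for $c=e$. For item~4, apply
Theorem~\ref{thm:lower} with $d(n)=1+\lceil\sqrt n\,\rceil+\max_{k\le n}\lceil k/N(k)\rceil$,
which is $o(n)$ and violates~\eqref{eq:mean}.
\end{proof}

\section{Homogeneous Classes}\label{sec:homogeneous}
We turn to uncountable classes that look the same at all times. Here a criterion
can be given for each individual class, whatever its growth.

\begin{definition}
A class~$\calK$ is \emph{homogeneous} if it is compact, the value is upper
semicontinuous on~$\calK$, and for all $\nu\in\calK$ and all $h$ possible in~$\nu$ we
have $\nu_h\in\calK$ and $v_{\nu_h}=v_\nu$.
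\end{definition}

An example is the class of communicating MDPs with state set~$X$, arbitrary initial
state, and nonzero transition probabilities at least~$1/j$. A \emph{prior} on~$\calK$
is a Borel probability measure~$w$. The Bayesian and minimax regrets at horizon~$n$ are
\[
  \Reg_n(w)=\min_\pi\int\big(v_\nu-\expect^\pi_\nu[\bar r_n]\big)\,dw(\nu),\qquad
  \Reg_n(\calK)=\min_\pi\max_{\nu\in\calK}\big(v_\nu-\expect^\pi_\nu[\bar r_n]\big).
\]
There are finitely many pure $n$-step policies, so the minimax theorem gives
$\Reg_n(\calK)=\sup_w\Reg_n(w)$. The worst prior depends on~$n$. The next lemma finds
one prior that is bad at all horizons. Its covering argument is familiar from
subadditive ergodic optimization; see \textit{e.g.}~\cite{Morris13}.

\begin{lemma}\label{lem:variational}
For a homogeneous class~$\calK$,
\[
  \lim_n\Reg_n(\calK)\ =\ \max_w\ \inf_n\Reg_n(w)\ \ge\ 0 .
\]
\end{lemma}
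\begin{proof}
The space of priors is weakly compact, and each $\Reg_n$ is upper semicontinuous on
it. So the maximum exists; call it $\lambda\in[-1,1]$. Clearly
$\Reg_n(\calK)\ge\lambda$ for all~$n$.

Let $\epsilon\in(0,1)$. The open sets $\{w\mid\Reg_n(w)<\lambda+\epsilon\}$ cover the
space of priors. So there is~$\ell$ such that every~$w$ has a horizon $n(w)\le\ell$ with
$\Reg_{n(w)}(w)<\lambda+\epsilon$.

Draw $\nu$ from an arbitrary prior~$w$, and play in segments. At the start of a segment,
with history~$h$, let $w_h$ be the conditional law of~$\nu_h$. This is a prior
on~$\calK$. For $n(w_h)$ steps, play a policy attaining $\Reg_{n(w_h)}(w_h)$. Since
$v_{\nu_h}=v_\nu$, the conditional mean of $\sum_t(v_\nu-r_t)$ over the segment is at
most $\lambda+\epsilon$ times its length. The segments that meet the first $n$ steps have
total length between $n$ and $n+\ell$. Hence
$n\,\Reg_n(w)\le(\lambda+\epsilon)n+3\ell$ for every~$w$, and so
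$\Reg_n(\calK)\to\lambda$.

If $\Reg_n(\calK)$ were negative, restarting a minimax policy every $n$ steps would
contradict~\eqref{eq:fatou}. So $\lambda\ge0$.
\end{proof}

The policy in the next theorem is randomized. It treats finite-horizon policies as
experts and judges them by the rewards that they actually earn, as in~\cite{FM06}.

\begin{theorem}\label{thm:homogeneous}
Let $\calC=\bigcup_{j\ge1}\calK_j$, where each $\calK_j$ is homogeneous. The following
are equivalent.
\begin{enumerate}
\item Some policy is almost surely self-optimizing for~$\calC$.
\item Some policy is self-optimizing in mean for~$\calC$.
\item For every~$j$ and every prior~$w$ on~$\calK_j$, we have $\inf_n\Reg_n(w)\le0$.
\item For every~$j$, we have $\Reg_n(\calK_j)\to0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications $1\Rightarrow2\Rightarrow3$ follow from dominated convergence, and
$3\Rightarrow4$ from Lemma~\ref{lem:variational}. Assume~4. Enumerate minimax policies
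for all pairs of a class~$\calK_j$ and a horizon as \emph{experts} $e=1,2,\ldots$, and let
$n_e$ be the horizon of~$e$. A \emph{run} of~$e$ executes it for $n_e$ steps, ignoring the
earlier history.

Put $L_m=m\,n_1\cdots n_m$. Phase~$m$ consists of $(m+1)(m+2)L_{m+1}$ blocks of
length~$L_m$. Each block is filled with runs of one expert $e\le m$, and so contains at
least $m$ runs. The first $m$ blocks use the experts $1,\ldots,m$. Every later block uses
an expert whose average reward in the current phase is highest.

Fix $\nu\in\calK_j$ and $\epsilon>0$. By~4 and homogeneity, there is an expert~$e$ whose
runs have conditional mean reward at least $v_\nu-\epsilon$ per step, after every possible
history. Apply Lemma~\ref{lem:ville} to its runs in a phase $m\ge e$, with
$\theta=\epsilon m$. Except with probability $\exp(-8\epsilon^2m)$, the average of~$e$ in
this phase is at least $v_\nu-3\epsilon$ at the end of each of its blocks. Almost surely
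this holds in all but finitely many phases.

In such a phase, an expert that is chosen again has average at least $v_\nu-3\epsilon$ at
that moment. So at any time, and for each expert, its completed blocks other than the last
have average at least $v_\nu-3\epsilon$. The first $u$ steps of the phase therefore earn at
least $(v_\nu-3\epsilon)u-(m+1)L_m$. The term $(m+1)L_m$ is at most $1/m$ times the length
of phase~$m-1$. Summing over the phases gives $\liminf\bar r_n\ge v_\nu-3\epsilon$ almost
surely. Since $\epsilon$ is arbitrary, 1 follows.
\end{proof}

\begin{remark}
For $y\in\{0,1\}^{\mathbb N}$, let $\nu_y$ pay~$1$ at step~$t$ if the action is~$y_t$, and
$0$ otherwise. A subshift~$Y$ gives the homogeneous class $\{\nu_y\mid y\in Y\}$. It has a
self-optimizing policy exactly when $Y$ has zero topological entropy. One direction follows
from Theorem~\ref{thm:upper}. For the other, an invariant measure of positive entropy
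violates condition~3, by Fano's inequality. Now let the percepts also carry an arbitrary
fixed bit sequence unrelated to the rewards. The growth becomes exponential, but the four
conditions are unaffected.
\end{remark}

\section{Borel Classes}\label{sec:hard}
One may hope that a condition on priors or on countable subclasses characterizes all
classes, at least the value-stable ones. We show that none does. We use the following facts
from~\cite{Kechris95}.
\begin{itemize}
\item A set $Z\subseteq\cantor$ is $\mathbf{\Sigma}^1_2$ if, and only if, there is a
$G_\delta$ set $B\subseteq(\cantor)^3$ with
$Z=\{z\mid\exists x\,\forall y\ (z,x,y)\notin B\}$. Some $\mathbf{\Sigma}^1_2$ sets are not
$\mathbf{\Pi}^1_2$.
\item A Borel subset of $\cantor\times\cantor$ with full first projection contains the graph
of a universally measurable function (Jankov--von Neumann).
\item For a Borel probability measure on~$\cantor$, a measurable function has a continuous
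restriction to some compact set of measure arbitrarily close to~$1$ (Lusin).
\end{itemize}

A \emph{Borel family} is a Borel set $\calC\subseteq\cantor\times\calE$ whose sections
$\calC_z$ are classes. The set of~$z$ for which $\calC_z$ has an almost surely
self-optimizing policy is $\mathbf{\Sigma}^1_2$. Indeed, the condition says that there
is~$\pi$ such that, for all $\nu\in\calC_z$ and all~$\pi'$,
$\expect^\pi_\nu[\liminf\bar r_n]\ge\expect^{\pi'}_\nu[\limsup\bar r_n]$, and this inequality
is a Borel condition. The same holds for the mean, with
$\liminf\expect^\pi_\nu[\bar r_n]$ on the left.

\begin{theorem}\label{thm:hard}
For every $\mathbf{\Sigma}^1_2$ set $Z\subseteq\cantor$ there is a $G_\delta$
family~$\calC$ of deterministic value-stable environments with the following properties. If
$z\in Z$, some pure policy is almost surely self-optimizing for~$\calC_z$. If $z\notin Z$, no
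policy is self-optimizing in mean for~$\calC_z$.
\end{theorem}
\begin{proof}
Let $A=\{0,1\}$ and $X=\{0,1\}^2$, the first bit being the reward. Put
$\ell(k)=\lceil2\log_2(k+2)\rceil$. Call a closed set $F\subseteq\cantor$ \emph{thin} if every
binary word~$u$ has an extension by $\ell(|u|)$ letters that is a prefix of no point of~$F$.
Let $\mathcal T$ be the set of compact $K\subseteq\cantor\times\cantor$, possibly empty, whose
first projection~$F_K$ is thin. In the Vietoris topology, meeting a given clopen set is a
clopen condition on~$K$. So $\mathcal T$ is compact.

For $K\in\mathcal T$, the environment~$\nu_K$ emits $(0,0)$ as long as the actions form a
prefix of a point of~$F_K$. From the first step at which they do not, it emits
$(1,\kappa_1),(1,\kappa_2),\ldots$, where $\kappa_i$ tells whether $K$ meets the $i$-th clopen
set in a fixed enumeration. After any history of length~$k$, reward~$1$ can be secured forever
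within $\ell(k)$ steps. So $\nu_K$ is value-stable, with value~$1$. The map $K\mapsto\nu_K$ is
continuous and injective, hence a homeomorphism onto a closed subset of~$\calE$.

Let the $G_\delta$ set~$B$ represent~$Z$ as above, and put
\[
  \calC=\{(z,\nu_K)\mid K\in\mathcal T,\ \{z\}\times K\subseteq B\}.
\]
Inclusion of $\{z\}\times K$ in an open set is an open condition on $(z,K)$, so $\calC$
is~$G_\delta$. Every section contains~$\nu_\emptyset$.

Suppose that $z\in Z$, with witness~$x$. For each $\nu_K\in\calC_z$, the point~$x$ lies outside
the closed set~$F_K$. The pure policy that plays the bits of~$x$ therefore receives reward~$1$
from some step on.

Suppose that $z\notin Z$, and let $\pi$ be any policy. Let $Q$ be the law of its actions when
all percepts are $(0,0)$. For each word~$u$, remove from~$\cantor$ the cylinder of a least
$Q$-likely extension of~$u$ by $\ell(|u|)$ letters. The mass removed is at most
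\[
  \sum_{k\ge0}2^{-\ell(k)}\le\sum_{k\ge0}(k+2)^{-2}<1 .
\]
What remains is a thin closed set~$G$ with $Q(G)>0$. Since $z\notin Z$, there is a
$Q$-measurable function~$f$ with $(z,x,f(x))\in B$ for all~$x$. It has a continuous
restriction to a compact set $F\subseteq G$ with $Q(F)>0$. The graph~$K$ of this restriction is
compact, and $F_K=F$ is thin, so $\nu_K\in\calC_z$. In~$\nu_K$, the policy~$\pi$ receives
reward~$0$ forever with probability~$Q(F)$. Hence
$\expect^\pi_{\nu_K}[\bar r_n]\le1-Q(F)$ for all~$n$.
\end{proof}

A condition of the form ``for every prior on the class there is a policy satisfying a given
Borel condition'' defines a $\mathbf{\Pi}^1_2$ set of parameters~$z$. So does the same
statement with sequences of members of the class in place of priors. Choosing $Z$ outside
$\mathbf{\Pi}^1_2$ gives our last result.

\begin{corollary}
No condition of either form is equivalent to the existence of a self-optimizing policy, almost
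surely or in mean, on all $G_\delta$ classes of deterministic value-stable environments.
\end{corollary}

\end{document}
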